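\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.35in]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\subjclass[2020]{05B35, 05B15, 15A15.}
\keywords{Rota's basis conjecture, transversal bases, Alon-Tarsi conjecture, integration over unitary groups}

\title{A power saving for Rota's basis conjecture in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B_1,\ldots,B_n$ be bases of an $n$-dimensional vector space. Rota's basis conjecture asserts that their $n^2$ vectors can be regrouped into $n$ bases, each containing one vector from every $B_i$. For general $n$ the best known result, due to Montgomery and Sauermann, gives $(1-o(1))n$ disjoint bases of this kind. We prove that in characteristic zero there are at least $p-1$ for every prime $p\leq n+1$, and hence at least
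$$n-O(n^{0.525}).$$
The bases can be built online. This solves the online problem of Bollen and Draisma asymptotically, and solves it exactly over $\C$ when $n$ or $n-2$ is an odd prime. The proof rests on a determinantal identity whose constant is a moment of the permanent on $\SU(m)$. We put the constant in this form by Alpoge's method of differentiating an exponential integral.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector space of dimension $n$ over a field $K$, and let $B_1,\ldots,B_n$ be bases of $V$. A \emph{transversal basis} is a basis $(b_1,\ldots,b_n)$ of $V$ with $b_i\in B_i$ for all $i$. Transversal bases are \emph{disjoint} if, for each $i$, they use different members of $B_i$. Thus a family of $m$ disjoint transversal bases is an $n\times m$ array in which the $i$-th row consists of distinct members of $B_i$ and every column is a basis. Clearly $m\leq n$, and Rota conjectured that equality can always be attained.

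\begin{conj}[Rota \cite{huangrota}]\label{rota}
Any $n$ bases of an $n$-dimensional vector space admit $n$ disjoint transversal bases.
\end{conj}

In characteristic zero and even dimension $n$, this follows from the Alon-Tarsi conjecture \cite{alontarsi} that the numbers of even and odd Latin squares of order $n$ differ \cite{huangrota, onn}. It therefore holds for $n=p\pm1$ with $p$ an odd prime, by theorems of Drisko \cite{drisko} and Glynn \cite{glynn}. Aharoni and Kotlar \cite{aharonikotlar} obtained $n-1$ transversal bases from an odd analogue of the Alon-Tarsi conjecture. These results do not pass directly to other dimensions, since projecting $V$ to a space of dimension $p-1$ yields independent sets that are too small to be bases.

For general $n$ the bounds have come from matroid theory. The number of disjoint transversal bases was shown to be at least of order $\sqrt{n}$ by Geelen and Webb \cite{geelenwebb}, at least of order $n/\log n$ by Dong and Geelen \cite{donggeelen}, at least $(\frac12-o(1))n$ by Buci\'c, Kwan, Pokrovskiy and Sudakov \cite{bkps}, and at least $(1-o(1))n$ by Montgomery and Sauermann \cite{ms}. To our knowledge the last bound is the best available even over $\Q$. The closest algebraic result is that of Ercan \cite[Theorem C]{ercan}. In characteristic zero he uses a generic quotient of $V$ to find $n$ transversal bases that together cover all but $O(n^{1.525})$ of the vectors. These bases need not be disjoint, as a vector may be used twice.

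We obtain disjoint bases with a power saving. Alpoge \cite{alpoge} estimated the signed count of Latin squares by applying a differential operator to an exponential integral over a special unitary group and evaluating the result in two ways. We use the same device to write as an integral the constant of an identity in which the dimension of $V$ is independent of the size of the group. For $1\leq m\leq r$, put
$$I(m,r):=\frac{r!\,(r+1)!\cdots(r+m-1)!}{0!\,1!\cdots(m-1)!}\int_{\SU(m)}\per(U)^r\,dU,$$
where $\per$ is the permanent and $dU$ is the Haar probability measure. Write $[r]:=\{1,\ldots,r\}$. The sign of a tuple of permutations is the product of their signs. For $b\in B_i$, let $b^*$ be the corresponding coordinate functional of the basis $B_i$. Given $w_1,\ldots,w_r\in V$ and an $r\times m$ array $\mathbf{b}=(b_{ij})$ with $b_{ij}\in B_i$, put
$$\Omega(\mathbf{b}):=\sum_{\lambda=(\lambda_1,\ldots,\lambda_m)\in S_r^m}\sgn(\lambda)\prod_{i=1}^r\det\left(b_{ij}^*(w_{\lambda_k(i)})\right)_{j,k=1}^m.$$
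Note that $\Omega(\mathbf{b})=0$ if some row of $\mathbf{b}$ has a repeated entry.

\begin{thm}\label{identity}
Let $1\leq m\leq r\leq n$. Then $I(m,r)$ is an integer. For all bases $B_1,\ldots,B_r$ of $V$, all vectors $w_1,\ldots,w_r\in V$, and all alternating $r$-linear forms $\varphi_1,\ldots,\varphi_m$ on $V$,
\begin{equation}\label{main}
\sum_{\mathbf{b}}\Omega(\mathbf{b})\prod_{j=1}^m\varphi_j(b_{1j},\ldots,b_{rj})=I(m,r)\prod_{j=1}^m\varphi_j(w_1,\ldots,w_r),
\end{equation}
where the sum runs over all $r\times m$ arrays with $b_{ij}\in B_i$. Moreover, if $r=p-1$ for an odd prime $p$, then $I(m,r)\equiv(-1)^m\pmod p$.
\end{thm}

When $m=r=n$, equation \eqref{main} is Onn's identity \cite{onn} multiplied by the Alon-Tarsi difference. The relation between $I(r,r)$ and the Alon-Tarsi conjecture is due to Kumar and Landsberg \cite{kumarlandsberg}, and related signed counts of Latin rectangles appear in Kumar \cite{kumar}. The congruence also follows from Glynn's theorem \cite{glynn} on the coefficients of $\det^{p-1}$; we include a short analytic proof. What is new is that $n$ may exceed $r$ and that each column has its own form. The forms can then record the contents of $n-r$ further rows, and this gives our main result.\footnote{For example, when $n=1000$ the prime $997$ gives $996$ bases, and Corollary \ref{online} raises this to $998$. The proof works over any field whose characteristic does not divide $I(m,r)$, after passing to an infinite extension.}

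\begin{cor}\label{packing}
Let $K$ have characteristic zero. If $m\leq r\leq n$ and $I(m,r)\neq0$, then any $n$ bases of $V$ admit $m$ disjoint transversal bases. In particular they admit $p-1$ for every prime $p\leq n+1$, and so at least
$$n-(n+1)^{0.525}$$
once $n$ is sufficiently large.
\end{cor}

\begin{proof}[Proof of Corollary \ref{packing}.]
We first fill rows $r+1,\ldots,n$ of the array, one cell at a time. In cell $(i,j)$ we place a vector $u_{ij}\in B_i$ that is not yet used in row $i$ and is outside the span of the vectors already in column $j$. The first condition excludes at most $m-1$ members of $B_i$. The second excludes at most $n-r-1$, because $B_i$ is independent. Since $(m-1)+(n-r-1)<n$, a choice is always available.

Fix a nonzero alternating $n$-linear form $\det$ on $V$, and set
\begin{equation}\label{forms}
\varphi_j(v_1,\ldots,v_r):=\det(v_1,\ldots,v_r,u_{r+1,j},\ldots,u_{n,j}).
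\end{equation}
The vectors $u_{r+1,j},\ldots,u_{n,j}$ are independent, so each $\varphi_j$ is a nonzero polynomial on $V^r$. Hence so is $\varphi_1\cdots\varphi_m$. As $K$ is infinite, this product is nonzero at some $(w_1,\ldots,w_r)$.

For this choice the right side of \eqref{main} is nonzero, so some array $\mathbf{b}$ contributes a nonzero term on the left. The entries in each row of $\mathbf{b}$ are distinct, because $\Omega(\mathbf{b})\neq0$. By \eqref{forms}, each column $(b_{1j},\ldots,b_{rj},u_{r+1,j},\ldots,u_{n,j})$ is a basis. These columns are $m$ disjoint transversal bases.

For a prime $p\leq n+1$, take $m=r=p-1$. Then $I(m,r)\neq0$, by Theorem \ref{identity} if $p$ is odd and because $I(1,1)=1$ if $p=2$. The last assertion follows on taking $x=n+1$ in the following theorem.

\begin{thm}[Baker-Harman-Pintz \cite{bhp}]
For all sufficiently large $x$, there is a prime in the interval $[x-x^{0.525},x]$.
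\end{thm}

This proves the corollary.
\end{proof}

The construction can also be carried out without looking ahead. In the \emph{online} problem of Bollen and Draisma \cite{bollendraisma} the bases arrive one at a time, and each row must be filled, irrevocably, before the next basis is seen. Let $R_K(n)$ be the largest number of columns for which some online strategy always ends with disjoint transversal bases.

\begin{cor}\label{online}
Let $K$ have characteristic zero. If $m\leq r\leq n$ and $I(m,r)\neq0$, then $R_K(n)\geq m$. In particular $R_K(n)\geq r$ whenever $r\leq n$ and the numbers of even and odd Latin squares of order $r$ differ, and
$$R_K(n)=n-O(n^{0.525}).$$
If $n$ or $n-2$ is an odd prime, then $R_\C(n)=n-1$. The Alon-Tarsi conjecture implies that $R_\C(n)=2\lfloor n/2\rfloor$ for all $n\geq2$.
\end{cor}

We do not prove Conjecture \ref{rota} itself. Our unconditional loss is governed by gaps between primes, so it would be $O(\log^2n)$ under Cram\'er's conjecture. Also, unlike the theorem of Montgomery and Sauermann, our bound does not cover matroids that have no representation in characteristic zero. It remains to prove Theorem \ref{identity} and Corollary \ref{online}.

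\section{Proof of Theorem \ref{identity}}

\begin{proof}[Proof of Theorem \ref{identity}.]
Let $v_{ij}$, for $i\in[r]$ and $j\in[m]$, be variable vectors in $V$, and put
$$P:=\prod_{j=1}^m\varphi_j(v_{1j},\ldots,v_{rj}).$$
For $u\in V$, let $\partial_{ij}(u)$ denote formal differentiation with respect to $v_{ij}$ in the direction $u$. These operators commute and depend linearly on $u$. Since $P$ is linear in each $v_{ij}$, applying $\partial_{ij}(u)$ to it simply substitutes $u$ for $v_{ij}$. For $\lambda\in S_r^m$ define
$$D_{i,\lambda}:=\det\left(\partial_{ij}(w_{\lambda_k(i)})\right)_{j,k=1}^m,\qquad D:=\sum_{\lambda\in S_r^m}\sgn(\lambda)\,D_{1,\lambda}\cdots D_{r,\lambda}.$$
We evaluate the scalar $DP$ in two ways.

First write $u=\sum_{b\in B_i}b^*(u)\,b$, and expand $D_{i,\lambda}$ by linearity in each row of the determinant. This gives
\begin{equation}\label{expand}
D_{i,\lambda}=\sum_{b_{i1},\ldots,b_{im}\in B_i}\det\left(b_{ij}^*(w_{\lambda_k(i)})\right)_{j,k=1}^m\ \prod_{j=1}^m\partial_{ij}(b_{ij}).
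\end{equation}
Hence $DP$ is the left side of \eqref{main}.

Next expand each $D_{i,\lambda}$ as a sum over permutations $\tau_i\in S_m$. With $\tau=(\tau_1,\ldots,\tau_r)$ and $\rho_j(i):=\lambda_{\tau_i(j)}(i)$, we get
$$DP=\sum_{\lambda,\tau}\sgn(\lambda)\sgn(\tau)\prod_{j=1}^m\varphi_j(w_{\rho_j(1)},\ldots,w_{\rho_j(r)}).$$
Call $(\lambda,\tau)$ \emph{admissible} if every $\rho_j$ is a permutation of $[r]$. The forms $\varphi_j$ are alternating, so only admissible pairs contribute, and
\begin{equation}\label{defN}
DP=N\prod_{j=1}^m\varphi_j(w_1,\ldots,w_r),\qquad N:=\sum_{(\lambda,\tau)\text{ admissible}}\sgn(\lambda)\sgn(\tau)\sgn(\rho).
\end{equation}
The integer $N$ depends only on $m$ and $r$. We must show that $N=I(m,r)$.

Let $X=(X_{jk})$ be an $m\times m$ matrix of variables, and let $\per(\partial)$ be the permanent of the matrix of operators $\partial/\partial X_{jk}$. We claim that
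\begin{equation}\label{pairing}
N=\per(\partial)^r\det(X)^r.
\end{equation}
An admissible pair defines three permutations of $[r]\times[m]$, namely
$$\Lambda(i,k):=(\lambda_k(i),k),\qquad T(i,j):=(i,\tau_i(j)),\qquad Q(i,j):=(\rho_j(i),j).$$
Their signs are $\sgn(\lambda)$, $\sgn(\tau)$ and $\sgn(\rho)$. We have $\Lambda T(i,j)=(\rho_j(i),\tau_i(j))$, so the permutation $S:=\Lambda TQ^{-1}$ preserves the first coordinate. Thus $S(a,j)=(a,\sigma_a(j))$ for some $\sigma=(\sigma_1,\ldots,\sigma_r)\in S_m^r$. The term of $(\lambda,\tau)$ in $N$ equals $\sgn(\sigma)$, and
\begin{equation}\label{match}
\sigma_{\rho_j(i)}(j)=\tau_i(j)\qquad\text{for all }i,j.
\end{equation}
Conversely, suppose that $\sigma,\tau\in S_m^r$ and $\rho\in S_r^m$ satisfy \eqref{match}, and define $S,T,Q$ by the same formulas. Then $SQT^{-1}$ sends $(i,\tau_i(j))$ to $(\rho_j(i),\tau_i(j))$. It therefore preserves the second coordinate and determines a unique $\lambda\in S_r^m$. These two constructions are inverse to each other, so $N$ is the sum of $\sgn(\sigma)$ over all solutions $(\sigma,\tau,\rho)$ of \eqref{match}.

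Fix $\sigma$ and $\tau$, and let $\alpha_{jk}:=\#\{i:\tau_i(j)=k\}$ and $\beta_{jk}:=\#\{a:\sigma_a(j)=k\}$. Condition \eqref{match} says that, for all $j$ and $k$, the permutation $\rho_j$ carries the set counted by $\alpha_{jk}$ onto the set counted by $\beta_{jk}$. The number of such $\rho$ is $\prod_{j,k}\alpha_{jk}!$ if $\alpha=\beta$, and zero otherwise. In both cases it equals
$$\left(\prod_{i=1}^r\prod_{j=1}^m\frac{\partial}{\partial X_{j,\tau_i(j)}}\right)\prod_{a=1}^r\prod_{j=1}^mX_{j,\sigma_a(j)}.$$
Multiplying by $\sgn(\sigma)$ and summing over $\sigma$ and $\tau$ proves \eqref{pairing}.

We now use the expansion
$$\int_{\SU(m)}e^{\tr(XU)}\,dU=\sum_{\ell\geq0}\frac{0!\,1!\cdots(m-1)!}{\ell!\,(\ell+1)!\cdots(\ell+m-1)!}\det(X)^\ell,$$
valid for all complex $m\times m$ matrices $X$ (see \cite{creutz} and \cite[Section 2]{alpoge}). Apply $\per(\partial)^r$ and set $X=0$. The left side becomes $\int_{\SU(m)}\per(U)^r\,dU$, since the permanent is invariant under transposition. On the right side only the term $\ell=r$ has the correct degree. By \eqref{pairing} it follows that $N=I(m,r)$. This proves \eqref{main} and the integrality of $I(m,r)$.

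For the congruence, we apply the same operator to a second exponential integral. For $s\in\Z$, let $f(s)$ be the value of $\per(\partial)^r\det(X)^s$ at the identity matrix. By induction on the number of derivatives, any given partial derivative of $\det(X)^s$ is a finite sum $\sum_tg_t(s,X)\det(X)^{s-t}$, where the $g_t$ are polynomials in $s$ and $X$ with integer coefficients. Hence $f\in\Z[s]$. By \eqref{pairing}, $f(r)=I(m,r)$.

For $X$ near the identity, the Gaussian integral formula gives
$$\det(X)^{-1}=\frac{1}{\pi^m}\int_{\C^m}\exp\Big(-\sum_{j,k}X_{jk}\bar z_jz_k\Big)\,dz,$$
where $dz$ is Lebesgue measure, and we may differentiate under the integral sign. Each application of $\per(\partial)$ multiplies the integrand by $\per(-\bar z_jz_k)=(-1)^m\,m!\prod_j|z_j|^2$. Since $\frac1\pi\int_\C|z|^{2r}e^{-|z|^2}\,dz=r!$, we obtain
$$f(-1)=(-1)^{mr}(m!)^r(r!)^m.$$
Suppose that $r=p-1$ for an odd prime $p$. Then $f(r)\equiv f(-1)\pmod p$. Here $r$ is even, $(m!)^r\equiv1$ by Fermat's theorem because $m<p$, and $r!\equiv-1$ by Wilson's theorem. Therefore $I(m,r)\equiv(-1)^m\pmod p$.
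\end{proof}

\section{Proof of Corollary \ref{online}}

\begin{proof}[Proof of Corollary \ref{online}.]
We place the rows one at a time, as in \cite{bollendraisma}. Label the first $n-r$ bases to arrive as $B_{r+1},\ldots,B_n$, and the remaining ones, in order of arrival, as $B_1,\ldots,B_r$. Fill the first $n-r$ rows to arrive by the greedy rule in the proof of Corollary \ref{packing}, which is already online. Define the forms $\varphi_j$ by \eqref{forms}, and choose $w_1,\ldots,w_r$ at which none of them vanishes. By \eqref{defN} we have $DP\neq0$, so we may fix $\lambda$ with
$$D_{1,\lambda}\cdots D_{r,\lambda}P\neq0.$$
Neither $P$ nor the operators $D_{i,\lambda}$ depend on $B_1,\ldots,B_r$.

Put $P_0:=P$. Suppose that rows $1,\ldots,i-1$ have been filled, that $P_{i-1}$ is the result of substituting their entries into $P$, and that $D_{i,\lambda}\cdots D_{r,\lambda}P_{i-1}\neq0$. When $B_i$ arrives, expand $D_{i,\lambda}$ by \eqref{expand}. Some choice of $b_{i1},\ldots,b_{im}\in B_i$ gives a nonzero term. These vectors are distinct, since the determinant in \eqref{expand} is nonzero. Placing them in row $i$ leaves $D_{i+1,\lambda}\cdots D_{r,\lambda}P_i\neq0$. At the end $P_r\neq0$, which says that every column is a basis. Hence $R_K(n)\geq m$, and the asymptotic formula follows from the choice of prime in Corollary \ref{packing}.

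Next let $m=r$, and consider the sum $N$ in \eqref{defN}. For an admissible pair, the $i$-th row of the array $(\rho_j(i))$ is a rearrangement of the $i$-th row of the array $(\lambda_k(i))$. Suppose that $\lambda_k(i)=\lambda_{k'}(i)$ for some $i$ and some $k\neq k'$. Composing $\tau_i$ with the transposition $(k\ k')$ leaves $\rho$ unchanged and reverses the sign, so the terms with this $\lambda$ cancel. In the remaining terms the two arrays are Latin squares, and every ordered pair of Latin squares occurs exactly once. Moreover $\sgn(\tau_i)$ is the product of the signs of their $i$-th rows. The sign of a Latin square is the product of the signs of its rows and columns, so
$$I(r,r)=\left(L^{\mathrm{even}}(r)-L^{\mathrm{odd}}(r)\right)^2,$$
where $L^{\mathrm{even}}(r)$ and $L^{\mathrm{odd}}(r)$ count the even and odd Latin squares of order $r$. Thus $R_K(n)\geq r$ whenever $r\leq n$ and these two numbers differ.

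For an odd prime $p$, they differ at $r=p-1$ by Theorem \ref{identity}, and at $r=p+1$ by Drisko's theorem \cite{drisko}. Hence $R_\C(n)\geq n-1$ for $n=p$ and for $n=p+2$. In the same way, the Alon-Tarsi conjecture gives $R_\C(n)\geq2\lfloor n/2\rfloor$ for all $n\geq2$. The matching upper bounds are the trivial inequality $R_\C(n)\leq n$ and the theorem of Bollen and Draisma \cite{bollendraisma} that $R_\C(n)<n$ for every odd $n\geq3$.
\end{proof}

We close with a remark on what would remove the dependence on primes. Let $e\in(\C^m)^{\otimes m}$ be the unit vector obtained by symmetrizing the tensor product of the standard basis vectors. Then $\per(U)=\langle Ue,e\rangle$, so $\int_{\SU(m)}\per(U)^r\,dU$ is the squared length of the $\SU(m)$-invariant part of $e^{\otimes r}$. In particular $I(m,r)\geq0$. By Corollary \ref{packing}, to obtain $n-d$ disjoint transversal bases it is enough to prove that $I(n-d,r)$ is strictly positive for a single $r$ with $n-d\leq r\leq n$.

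\end{document}
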